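\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{que}{Question}

\newcommand{\dft}[1]{\textbf{\textit{#1}}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\dn}{{\downarrow}}

\title{Stable Matchings with Few Lists or Small Range:\\ Sharp Structure and Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The stable matchings of an instance correspond to the downsets of its \emph{rotation poset}. In the \emph{$(k_1,k_2)$-list model}, the men share $k_1$ complete preference lists and the women share $k_2$. Cheng and Rosenbaum proved that every finite poset is the rotation poset of a $(2,\infty)$-list instance. They asked what happens when both parameters are bounded, and suspected that the $(2,2)$-list model is restricted.

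We answer this question for all $k_1$ and $k_2$. Our main result is that the rotation posets of $(2,2)$-list instances are \emph{exactly the posets of dimension at most two}. With one more list on either side, every poset occurs, and we determine the optimal instance size: it is $\Theta(q\log(2p^2/q))$ for posets with at most $p$ elements and $q$ cover relations, where $p\le q\le p^2$. A complexity dichotomy follows. Counting stable matchings and finding generalized median, sex-equal and balanced stable matchings take polynomial time in the $(2,2)$-list model, and are all NP-hard in the $(2,3)$-list model.

For the \emph{$k$-range model}, we show that Cheng and Rosenbaum's $O(k^2)$ bound on the pathwidth of the rotation poset is tight, which answers another of their questions. Nevertheless, we reduce the factor $2^{O(k^2)}$ in their running times to $2^{O(k)}$.
\end{abstract}

\setcounter{tocdepth}{1}
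\tableofcontents

\section{Introduction}

A stable matching instance of size $n$ consists of $n$ men and $n$ women, each of whom ranks the agents on the other side. A perfect matching is \emph{stable} if no man and woman would both rather be together than stay with their partners. Gale and Shapley~\cite{GS} showed that such a matching always exists. An instance $I$ can have exponentially many of them, but Irving and Leather~\cite{IL} found a compact description: they correspond to the downsets of the \emph{rotation poset} $\calR(I)$. The instance \dft{realizes} a poset $\calP$ if $\calR(I)$ is isomorphic to $\calP$. Every finite poset is realized by some instance, and for this reason counting stable matchings is $\#\mathrm{P}$-complete~\cite{IL}.

One may hope for more structure when the agents' preferences are correlated. We study two models of correlation that originate with Bhatnagar, Greenberg and Randall~\cite{BGR}. In both, all lists are complete.
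\begin{itemize}
\item In the \emph{$(k_1,k_2)$-list model}, at most $k_1$ different lists occur among the men and at most $k_2$ among the women.
\item In the \emph{$k$-range model}, any two ranks given to the same agent differ by less than $k$.
\end{itemize}

Cheng and Rosenbaum~\cite{CR} set out to characterize the posets realized in such models. They proved that $(2,\infty)$-list instances realize every finite poset, using a number of women's lists that grows with the poset. They left the case of bounded $k_1$ and $k_2$ open, including whether any poset at all is excluded when $k_1=k_2=2$. For $k$-range instances, they proved that the Hasse diagram of the rotation poset has pathwidth $O(k^2)$, and asked whether this can be improved.

\subsection{Our Contributions}

\paragraph{Two lists per side.} A poset has \emph{dimension at most two} if it is the intersection of two linear orders. Our main result is the following characterization (cf.\ Theorem~\ref{thm:main}).
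\begin{quote}
\emph{A finite poset is realized by a $(2,2)$-list instance if and only if it has dimension at most two.}
\end{quote}
The restriction has a topological cause. We draw the rotations as simple closed curves winding around a cylinder, so that incomparable rotations are disjoint and one of them lies above the other. For the converse, we fold a sorting network onto the same cylinder. A poset with $p$ elements is realized with size $O(p^2)$, which is optimal in the worst case.

\paragraph{All list models, with optimal size.} One additional list removes the restriction, and we determine up to a constant factor how many agents are then needed (cf.\ Theorem~\ref{thm:size}). The table gives the full classification for fixed $k_1,k_2$. Here $p$ bounds the number of elements and $q$ the number of cover relations, with $p\le q\le p^2$. The first row was known~\cite{IMS}.
\begin{center}
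\begin{tabular}{lll}
\hline
Model & Posets realized & Worst-case size needed\\ \hline
$\min(k_1,k_2)=1$ & the empty poset & \\
$k_1=k_2=2$ & dimension at most two & $\Theta(p^2)$\\
all other $(k_1,k_2)$ & all finite posets & $\Theta(q\log(2p^2/q))$\\ \hline
\end{tabular}
\end{center}

\paragraph{A complexity dichotomy.} In the $(2,2)$-list model, one can efficiently count and uniformly sample stable matchings, and find generalized median, sex-equal and balanced stable matchings (cf.\ Theorem~\ref{thm:easy}). In the $(2,3)$-list model, counting is $\#\mathrm{P}$-complete and the three fairness problems are NP-hard (cf.\ Theorem~\ref{thm:hard}).

\paragraph{Sharp bounds for $k$-range preferences.} The largest pathwidth of a $k$-range rotation poset is $\Theta(k^2)$ (cf.\ Theorem~\ref{thm:pw}). Hence a better pathwidth bound cannot improve the $2^{O(k^2)}n^{O(1)}$ running times obtained in~\cite{CR} for the five problems above. We achieve time $2^{O(k)}n^{O(1)}$ by a different method. For counting, this is optimal under the counting exponential time hypothesis, \#ETH (cf.\ Theorem~\ref{thm:range-alg}).

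\subsection{Related Work}

The closest work is~\cite{CR}, which also realizes every poset with lists of length three and with six attributes. Its list construction uses only \emph{sublists} of two lists per side, where each agent chooses a sublist freely. Our main result shows that this freedom is essential. Bhatnagar et al.~\cite{BGR} realized star posets in the $(4,4)$-list model. Chebolu, Goldberg and Martin~\cite{CGM} showed that the rotation poset is a chain in the $1$-attribute model, which is the case of the $(2,2)$-list model where the two lists on each side are reverses of one another. Other algorithmic problems with few lists are studied in~\cite{KMPS,BHN}.

We borrow several ideas. Precedence between rotations is enforced either by a shared pair, as in~\cite{IL}, or by a pair that is never matched, as in~\cite{CR}. Eppstein~\cite{Epp} built instances from systems of cycles, and related the rotations of planar instances to intersecting curves. Our layouts are track layouts~\cite{DPW} with an extra condition on preferences. The routing in Section~\ref{sec:three} is in the spirit of Dujmovi\'c and Wood's layouts of subdivisions~\cite{DW}, and expanders made of order-preserving maps appear in~\cite{DSW}. Steiner~\cite{Ste} showed how to count the downsets of a two-dimensional poset, and Cheng~\cite{Che} reduced generalized medians to counting downsets. Our $k$-range algorithm relies on the exponential bound on the number of stable matchings due to Karlin, Oveis Gharan and Weber~\cite{KOW}.

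\subsection{Paper Overview}

Section~\ref{sec:background} collects background. Section~\ref{sec:generic} turns a suitably drawn system of cycles into an instance with few lists. Sections~\ref{sec:to-lists} and~\ref{sec:from-lists} prove the two directions of the main result. Section~\ref{sec:three} treats the remaining list models, and Section~\ref{sec:range} the $k$-range model. Section~\ref{sec:algo} derives the algorithmic results, and Section~\ref{sec:discussion} poses two questions.

\section{Background and Preliminaries}\label{sec:background}

Preferences are strict, and $P_a(b)$ is the position of $b$ in the list of $a$. Agents assigned to the same list have the same \dft{type}. We write $\mu(a)$ for the partner of $a$ in a matching $\mu$. A pair $(m,w)$ \dft{blocks} $\mu$ if $m$ prefers $w$ to $\mu(m)$ and $w$ prefers $m$ to $\mu(w)$. Some auxiliary instances will have incomplete lists, in which case only mutually acceptable pairs can be matched or block. Each of these instances has a perfect stable matching, so all its stable matchings are perfect~\cite{GSo}.

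\subsection{Posets}

All posets are finite. The \dft{Hasse diagram} $H(\calP)$ has an edge $(u,v)$ when $v$ \dft{covers} $u$, meaning that $u\prec v$ and no element lies between them. A \dft{downset} is a set that contains all predecessors of its members, such as $\dn v=\{u: u\preceq v\}$. By Birkhoff's theorem, the inclusion order on the downsets determines $\calP$ up to isomorphism. The poset has \dft{dimension at most two}~\cite{DM} if there are linear orders $<_1,<_2$ such that $u\prec v$ exactly when $u<_1v$ and $u<_2v$.

\subsection{The Rotation Poset}

Let $\mu$ be stable. For a man $m$, let $s_\mu(m)$ be the first woman on his list who prefers him to her partner, if there is one. A \dft{rotation exposed in $\mu$} is a directed cycle of the partial map
\[
w\mapsto\mu(w),\qquad m\mapsto s_\mu(m).
\]
\dft{Eliminating} it matches each of its men to his successor on the cycle. Distinct rotations exposed in $\mu$ are disjoint. Every agent on a rotation prefers its predecessor to its successor, by definition for women and by stability for men. In particular, \emph{the men of a rotation cannot all have the same type}, since its women would then descend cyclically through a single list.

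\begin{thm}[\cite{IL,Gus,GI}]\label{thm:IL}
The rotations of $I$ form a poset $\calR(I)$, computable in polynomial time, with the following properties.
\begin{enumerate}
\item There is a bijection $D\mapsto\mu_D$ from downsets to stable matchings. We have $D\subseteq D'$ if and only if all men weakly prefer $\mu_D$ to $\mu_{D'}$, and if and only if all women weakly prefer $\mu_{D'}$ to $\mu_D$.
\item The rotations exposed in $\mu_D$ are the minimal elements of $\calR(I)\setminus D$. Eliminating such a rotation $\rho$ gives $\mu_{D\cup\{\rho\}}$.
\item The order is the transitive closure of the following arcs $\rho\to\sigma$ between distinct rotations.
\begin{description}
\item[Rule 1.] Some pair $(m,w)$ is created by $\rho$ and separated by $\sigma$.
\item[Rule 2.] For some pair $(m,w)$, the woman $w$ ranks $m$ strictly between her two neighbors on $\rho$, and $m$ ranks $w$ strictly between his two neighbors on $\sigma$.
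\end{description}
\end{enumerate}
\end{thm}

We write $\mu_0=\mu_\varnothing$ and $\mu_z=\mu_{\calR(I)}$ for the man-optimal and woman-optimal stable matchings. The latter is the only stable matching with no exposed rotation.

\section{A Generic Construction}\label{sec:generic}

Both of our list constructions have two stages. The first realizes $\calP$ with short incomplete lists. The second merges these into a few complete lists without creating new stable matchings.

\subsection{Cycle Systems}

\begin{dfn}
A \dft{cycle system} for $\calP$ consists of a bipartite graph $G$ on men and women, a directed cycle $C_v$ in $G$ of length at least four for each $v\in\calP$, and a set of pairwise disjoint edges called \dft{bonds}. Each bond $mw$ has a label $(u,v)$ with $u\prec v$, and is of one of two kinds:
\begin{itemize}
\item a \dft{link}, which $C_u$ traverses from $m$ to $w$ and $C_v$ traverses from $w$ to $m$;
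\item a \dft{chord}, which lies on no cycle and has $w$ on $C_u$ and $m$ on $C_v$.
\end{itemize}
All other edges are \dft{ordinary} and lie on exactly one of the cycles. The ends of a link lie on exactly two of the cycles, and every other agent lies on exactly one. Every edge of $H(\calP)$ must label some bond.
\end{dfn}

Direct each ordinary edge along its cycle. Every agent then has one entering and one leaving ordinary edge. Define an instance $J$ in which each agent ranks the other end of the entering edge first, then the other end of its bond (if any), and the other end of the leaving edge last. The men's first choices form a perfect stable matching, and so do the women's.

\begin{lem}\label{lem:cycles}
The instance $J$ realizes $\calP$.
\end{lem}
\begin{proof}
Given a perfect matching $\mu$, assign each ordinary edge a value in $\{0,1\}$. An edge directed from a man to a woman has value $1$ if it is in $\mu$. An edge directed from a woman to a man has value $1$ if it is not in $\mu$. The values determine $\mu$, because the bonds are disjoint.

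For a downset $D$ of $\calP$, give the ordinary edges of $C_v$ value $1$ if $v\in D$ and $0$ otherwise. Take the ordinary edges prescribed by these values, together with the links labeled $(u,v)$ with $u\in D$ and $v\notin D$. This is a perfect matching, which we call $\mu_D$. An ordinary edge cannot block it, being the last choice of one of its ends. A bond $mw$ labeled $(u,v)$ blocks exactly when both ends have their last choices. The leaving edge of $m$ is on $C_v$ and that of $w$ is on $C_u$, so this would require $v\in D$ and $u\notin D$. Hence $\mu_D$ is stable.

Conversely, let $\mu$ be stable. Let $f_a$ and $l_a$ indicate whether $a$ has its first and its last choice. The entering and leaving edges have values $1-f_m$ and $l_m$ at a man $m$, and $f_w$ and $1-l_w$ at a woman $w$. So the value does not change at an agent outside the bonds. Consider a bond $mw$ labeled $(u,v)$, and let $t$ indicate whether it is in $\mu$, so that $f_m+l_m+t=f_w+l_w+t=1$. As $C_u$ passes the bond, the value rises by some $\delta$, and as $C_v$ passes it, the value falls by the same $\delta$. For a chord $\delta=t$, and for a link $\delta=1-t-l_m-l_w$. Since the bond does not block, $\delta\ge0$.

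If some bond has $\delta>0$, choose one with $u$ minimal. Then the value rises somewhere along $C_u$ and never falls, which is impossible. So the value is constant on each cycle. Let $D$ be the set of elements whose cycles have value $1$. No bond blocks, so $D$ is a downset, and $\mu=\mu_D$.

Finally, a man weakly prefers one matching to another exactly when the values of both his ordinary edges are weakly smaller in the first. Every cycle has an ordinary edge. Thus $D\subseteq D'$ if and only if all men weakly prefer $\mu_D$ to $\mu_{D'}$, and the lemma follows from Theorem~\ref{thm:IL} and Birkhoff's theorem.
\end{proof}

\subsection{Merging the Lists}

\begin{dfn}
Partition the men of a cycle system into $k_1$ \dft{tracks} and the women into $k_2$ tracks, and order each track from top to bottom. Edges $mw$ and $m'w'$ between the same two tracks \dft{cross} if $m$ is strictly above $m'$ and $w'$ is strictly above $w$. The tracks form a \dft{$(k_1,k_2)$-layout} if:
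\begin{description}
\item[(L1)] no two edges cross;
\item[(L2)] whenever an agent $c$ has neighbors $a$ and $b$ on one track, with $a$ above $b$, then $c$ prefers $a$ to $b$, and $c$ is the first choice of $b$.
\end{description}
\end{dfn}

Let $T(a)$ be the track of $a$. The tracks will be the types of a new instance $I$. Call an edge $mw$ \dft{leading} if $m$ is the topmost neighbor of $w$ on $T(m)$ and $w$ is the topmost neighbor of $m$ on $T(w)$. We build the list $L_T$ of each type $T$ in four steps.
\begin{enumerate}
\item Concatenate the lists in $J$ of the agents on $T$, from top to bottom, keeping only the first occurrence of each name.
\item For each leading edge $mw$, create one or more \dft{twin pairs}, each consisting of a new man of type $T(m)$ and a new woman of type $T(w)$. Insert the new women immediately before $w$ in $L_{T(m)}$. Insert the new men, in the corresponding order, immediately before $m$ in $L_{T(w)}$.
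\item For each men's type and each women's type, create a \dft{guard pair} consisting of a new man and a new woman of these types. Fix an order of the guard pairs. In this order, append all guard women to each men's list and all guard men to each women's list.
\item Complete each list arbitrarily at its end.
\end{enumerate}
Let $Q$ be the matching formed by the twin and guard pairs. These pairs serve to prevent additional rotations before the first or after the last stable matching of $J$.

\begin{lem}\label{lem:lists}
The following hold for agents of $G$.
\begin{enumerate}
\item[(a)] The list of $a$ in $J$ is a sublist of $L_{T(a)}$.
\item[(b)] If $b$ appears in $L_{T(a)}$ no later than some neighbor of $a$, then $b$ has a neighbor on $T(a)$ that is equal to or above $a$.
\item[(c)] Agents of one track that enter a list in Step~1 appear there in track order.
\item[(d)] If $m$ weakly prefers $w$ to one of his neighbors and $w$ weakly prefers $m$ to one of hers, then $mw$ is an edge of $G$.
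\end{enumerate}
\end{lem}
\begin{proof}
When Step~1 reaches $a$, the only neighbor of $a$ that can already have been written is its first choice, by (L2). This gives (a). Once $a$ has been processed, all its neighbors have been written, which gives (b). For (c), let $b$ be above $b'$. By (L1), the agent whose list first mentions $b$ is equal to or above the one whose list first mentions $b'$. If they are equal, (L2) puts $b$ first. For (d), part (b) gives edges $m'w$ and $mw'$, with $m'$ equal to or above $m$ and $w'$ equal to or above $w$. They do not cross, so one of them is $mw$.
\end{proof}

\begin{lem}\label{lem:extend}
If $\mu$ is stable in $J$, then $\mu\cup Q$ is stable in $I$.
\end{lem}
\begin{proof}
Suppose $(m',w')$ blocks. Every non-guard prefers its partner to all guards, and two guards cannot block because all lists order the guard pairs alike. So neither agent is a guard, and each entered the other's list in Step~1 or~2. They are not both in $G$, by Lemma~\ref{lem:lists}(a) and (d). By symmetry, assume that $w'$ is a twin of a leading edge $mw$. Then $m'$ has type $T(m)$ and precedes $m$ in $L_{T(w)}$.

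If $m'$ is in $G$, he is above $m$ by Lemma~\ref{lem:lists}(c). He prefers $w'$ to $\mu(m')$, so he weakly prefers $w$ to $\mu(m')$. By Lemma~\ref{lem:lists}(b), $w$ has a neighbor above $m$, although $mw$ is leading.

If $m'$ is a twin, his leading edge also joins $T(m)$ to $T(w)$. Distinct leading edges between two tracks are disjoint and do not cross. By Lemma~\ref{lem:lists}(c), all their twin pairs therefore appear in the same order in $L_{T(m)}$ and $L_{T(w)}$. So $m'$ and $w'$ do not block.
\end{proof}

\begin{lem}\label{lem:extreme}
Adding $Q$ to the man-optimal and woman-optimal stable matchings of $J$ gives those of $I$.
\end{lem}
\begin{proof}
The construction treats the two sides alike, so it suffices to consider the matching $\nu$ that consists of $Q$ and the women's first choices in $J$. Suppose that a rotation is exposed in $\nu$. The only women who prefer a guard man to their partners belong to later guard pairs. Hence the rotation contains no guard.

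Let $m$ be a man on the rotation, let $T$ be his type, and let $w=s_\nu(m)$. A guard woman of the same type as $\nu(m)$ prefers $m$ to her partner. So $w$ precedes her in $L_T$, and entered that list in Step~1 or~2. We claim that $\nu(w)$ has type $T$.

This is clear if $w$ is a twin. Otherwise $w$ has a topmost neighbor $m_1$ on $T$. If $\nu(w)$ is not on $T$, then $m_1$ is not her first choice in $J$. By (L2), $m_1$ has no neighbor above $w$ on her track, so $m_1w$ is leading. Let $(m_2,w_2)$ be a twin pair of this edge. In the list shared by $w$ and $w_2$, the men $m,\nu(w),m_2$ appear in this order. Thus $w_2$ prefers $m$ to her partner. But $w_2$ precedes $w$ in $L_T$, contradicting $w=s_\nu(m)$. This proves the claim.

It follows that all men on the rotation have type $T$, which is impossible.
\end{proof}

\begin{thm}\label{thm:generic}
Given a $(k_1,k_2)$-layout of a cycle system for $\calP$, Steps 1--4 produce a $(k_1,k_2)$-list instance $I$ that realizes $\calP$. Its stable matchings are the matchings $\mu_D\cup Q$. With one twin pair per leading edge, its size is $O(|V(G)|+k_1k_2)$.
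\end{thm}
\begin{proof}
By Lemma~\ref{lem:extreme}, each stable matching of $I$ contains $Q$ and gives every agent of $G$ a partner at least as good as its last choice in $J$. By Lemma~\ref{lem:lists}(d), its remaining pairs are edges of $G$. By Lemma~\ref{lem:lists}(a), they form a stable matching of $J$. Together with Lemma~\ref{lem:extend}, this shows that $\mu\mapsto\mu\cup Q$ is an order isomorphism between the stable matchings of $J$ and of $I$. Now apply Lemma~\ref{lem:cycles}. The size bound holds because $G$ has maximum degree at most three.
\end{proof}

\section{From Two-Dimensional Posets to \texorpdfstring{$(2,2)$}{(2,2)}-List Preferences}\label{sec:to-lists}

Let $\calP$ be the intersection of $<_1$ and $<_2$, and name its elements $1,\dots,p$ in the order $<_1$, where $p\ge1$. We first build a cycle system whose agents lie on integer \emph{levels}. Men lie on even levels, women lie on odd levels, and each level is ordered from top to bottom. We then wrap the levels around four tracks.

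\subsection{Creating the Cycles}

Odd--even transposition sort~\cite[Section~5.3.4]{Knu} turns $<_1$ into the reverse of $<_2$ in $p$ rounds. Each round swaps disjoint adjacent pairs that are out of order. So the pairs that get swapped are those on which $<_1$ and $<_2$ agree, which are exactly the comparable pairs. Follow these rounds by the same rounds in reverse. The resulting $2p$ rounds begin and end with the order $1,\dots,p$.

Each element gets a directed path, its \dft{forward strand}, from level $0$ to level $12p$. Round $j$ occupies levels $6(j-1),\dots,6j$. On each level divisible by six, every strand has one agent, and the strands appear in their current order. A strand that is not swapped in a round has one agent on each level of that round. Two adjacent strands are swapped by the gadget in Figure~\ref{fig:gadget}, in which the lower and the upper strand follow the paths
\begin{gather*}
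\alpha_0\to\alpha_1\to\alpha_2\to\alpha_3\to\alpha_4\to\alpha_5,\\
\beta_0\to\beta_1\to\beta_2\to\beta_3\to\beta_4\to\alpha_3\to\alpha_2\to\gamma_1\to\gamma_2\to\gamma_3\to\gamma_4\to\gamma_5,
\end{gather*}
respectively. Subscripts give levels relative to the start of the gadget. On each level, the gadget's agents take the place of the two strands, in the order $\beta,\alpha,\gamma$.

The gadget may start on the first or the second level of its round, and each of the two strands has one agent on the remaining level. If the swapped elements are $u\prec v$, choose the start so that strand $u$ traverses $\alpha_2\alpha_3$ from the man to the woman. This edge is a link labeled $(u,v)$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=1.5,yscale=0.95]
\foreach \i in {0,...,4} \node (b\i) at (\i,1) {$\beta_{\i}$};
\foreach \i in {0,...,5} \node (a\i) at (\i,0) {$\alpha_{\i}$};
\foreach \i in {1,...,5} \node (c\i) at (\i,-1) {$\gamma_{\i}$};
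\foreach \s/\t in {b0/b1,b1/b2,b2/b3,b3/b4,b4/a3,a2/c1,c1/c2,c2/c3,c3/c4,c4/c5}
  \draw[->] (\s)--(\t);
\foreach \s/\t in {a0/a1,a1/a2,a3/a4,a4/a5} \draw[->,dashed] (\s)--(\t);
\draw[<->,very thick] (a2)--(a3);
\end{tikzpicture}
\caption{Swapping two strands. They traverse the thick edge in opposite directions.}
\label{fig:gadget}
\end{figure}

It remains to close the strands. Let $N=13p+1$. Extend forward strand $v$ at both ends so that it runs from level $-v$ to level $N-v$, keeping the order $1,\dots,p$ on the new levels. Add a \dft{return strand} for $v$ that runs from level $N-v-1$ back to level $5-v$, with one agent on each level. On every level, the return strands lie below all forward strands, in the order $p,\dots,1$. The cycle $C_v$ consists of forward strand $v$, a \dft{turning edge} to return strand $v$, that return strand, and a \dft{closing edge} from level $5-v$ to level $-v$.

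\begin{lem}\label{lem:levels}
The cycles form a cycle system for $\calP$ with $O(p^2)$ agents. No two edges between the same two consecutive levels cross.
\end{lem}
\begin{proof}
The cycles are simple and meet only in the links, which are pairwise disjoint. Every comparable pair labels a link. There are $O(p)$ levels with $O(p)$ agents each. Edges of the forward strands do not cross, as Figure~\ref{fig:gadget} shows, and the return strands run in parallel below them. The turning edge of $C_v$ joins the lowest forward agent of level $N-v$ to the highest return agent of level $N-v-1$, so it crosses nothing.
\end{proof}

\subsection{Wrapping the Levels}

Form four tracks according to the level modulo $4$. Within a track, agents with larger levels lie above agents with smaller levels, and each level keeps its own order.

\begin{lem}
These tracks form a $(2,2)$-layout.
\end{lem}
\begin{proof}
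Consider the edges between tracks $i$ and $i+1$. Each joins a level $\ell\equiv i\pmod 4$ to level $\ell+1$ or, if it is a closing edge, to level $\ell+5$. Two edges of the first kind do not cross: use Lemma~\ref{lem:levels} if they have the same $\ell$, and the order of the levels otherwise. Two closing edges have different $\ell$, so they do not cross either.

A closing edge joins the top agent of level $\ell$ to the bottom agent of level $\ell+5$. Compare it with an edge between levels $\ell'$ and $\ell'+1$, where $\ell'\equiv\ell\pmod 4$. If $\ell'\ge\ell+4$, both ends of that edge are weakly above the corresponding ends of the closing edge. If $\ell'\le\ell$, both are weakly below. This proves (L1).

The agents with two neighbors on one track are $\beta_4,\alpha_3,\alpha_2,\gamma_1$ in each gadget and the two ends of each forward strand. For each such agent $c$, the entering ordinary edge comes from the upper of the two neighbors, and the leaving ordinary edge goes to the lower. So $c$ prefers the upper neighbor and is the first choice of the lower one. This proves (L2).
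\end{proof}

Theorem~\ref{thm:generic} now gives the following.

\begin{thm}\label{thm:construct}
Every poset of dimension at most two with $p\ge1$ elements is realized by a $(2,2)$-list instance of size $O(p^2)$. Given $<_1$ and $<_2$, the instance can be built in polynomial time.
\end{thm}

\section{From \texorpdfstring{$(2,2)$}{(2,2)}-List Preferences to Two-Dimensional Posets}\label{sec:from-lists}

We now prove the converse. We draw each rotation on a cylinder and show that its curve separates the two ends of the cylinder. This will order the incomparable pairs of rotations transitively.

For an agent $a$ on a rotation $\rho$, the \dft{height} $h_\rho(a)$ is the rank that $a$ gives to its successor on $\rho$. Let $m$ be a man on $\sigma$ and $w$ a woman on $\rho$. We call $(m,w)$ a \dft{near pair} for $(\sigma,\rho)$ if
\[
P_m(w)\le h_\sigma(m)\quad\text{and}\quad P_w(m)\le h_\rho(w),
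\]
and a \dft{conflict} for $(\sigma,\rho)$ if both inequalities are strict. Every edge of $\rho$ is a near pair for $(\rho,\rho)$. The first lemma holds in all instances.

\begin{lem}\label{lem:conflict}
If $\sigma$ covers $\rho$, there is a conflict for $(\sigma,\rho)$. If $\rho$ and $\sigma$ are equal or incomparable, then:
\begin{enumerate}
\item[(a)] there is no conflict for $(\sigma,\rho)$;
\item[(b)] if $a$ on $\rho$ and $b$ on $\sigma$ have the same type and $h_\rho(a)=h_\sigma(b)$, then $\rho=\sigma$ and $a=b$.
\end{enumerate}
\end{lem}
\begin{proof}
A cover relation is an arc given by Rule~1 or Rule~2, and the pair in either rule is a conflict. Equal or incomparable rotations are both exposed in $\mu=\mu_D$, where $D=(\dn\rho\cup\dn\sigma)\setminus\{\rho,\sigma\}$. In a conflict, $m$ would prefer $w$ to $s_\mu(m)$ and $w$ would prefer $m$ to $\mu(w)$, contrary to the definition of $s_\mu(m)$. In (b), the two agents have the same successor. Since distinct rotations exposed in $\mu$ are disjoint, $\rho=\sigma$ and hence $a=b$.
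\end{proof}

Fix a $(2,2)$-list instance. Number the men's types $0,2$ and the women's types $1,3$. On the cylinder $(\R/4\Z)\times\R$, call $\{i\}\times\R$ the \emph{line} of type $i$. Each men's line and each women's line bound exactly one of the four strips between consecutive lines. (This is where we need at most two types per side.) Draw an agent $a$ of type $i$ on a rotation $\rho$ at the point $(i,h_\rho(a))$. Draw a near pair as the straight segment that joins its two points across their strip. The edges of $\rho$ then form a closed curve $c_\rho$.

\begin{lem}\label{lem:disjoint}
Each curve $c_\rho$ is simple, and the curves of incomparable rotations are disjoint. If $\tau$ is incomparable with both $\rho$ and $\sigma$, then $c_\tau$ avoids the segment of every near pair for $(\sigma,\rho)$.
\end{lem}
\begin{proof}
Let $(m,w)$ be a near pair for $(\sigma,\rho)$ and $(m',w')$ a near pair for $(\sigma',\rho')$. Suppose that their segments are distinct and meet at a point that is not a common endpoint. Then they lie in the same strip, and their ends are ordered oppositely on its two lines. After possibly exchanging the two pairs, $h_\sigma(m)<h_{\sigma'}(m')$ and $h_{\rho'}(w')<h_\rho(w)$. Agents of the same type have the same list, so
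\[
P_{m'}(w)=P_m(w)\le h_\sigma(m)<h_{\sigma'}(m'),\qquad
P_w(m')=P_{w'}(m')\le h_{\rho'}(w')<h_\rho(w).
\]
Thus such a meeting yields a conflict for $(\sigma',\rho)$ or, if the pairs were exchanged, for $(\sigma,\rho')$. In all three assertions, Lemma~\ref{lem:conflict}(a) excludes these conflicts. Lemma~\ref{lem:conflict}(b) excludes common endpoints, except between consecutive edges of one rotation.
\end{proof}

\begin{lem}\label{lem:essential}
No curve $c_\rho$ is contractible.
\end{lem}
\begin{proof}
Suppose that $a\to c\to b$ are consecutive on $\rho$, and that $a$ and $b$ have the same type. Since $b$ prefers its predecessor to its successor,
\begin{equation}\label{eq:turn}
h_\rho(a)=P_a(c)=P_b(c)<h_\rho(b).
\end{equation}
If $c_\rho$ is contractible, it lifts to a simple closed polygon in $\R^2$ in which every edge changes the first coordinate by $\pm1$. At a rightmost vertex $c$, both neighbors $a,b$ lie on one line, and the determinant of the incoming and outgoing edge vectors is $h_\rho(b)-h_\rho(a)$. At a leftmost vertex, the corresponding determinant is $h_\rho(a)-h_\rho(b)$. By~\eqref{eq:turn}, the polygon turns in opposite directions at these two vertices. But both are convex vertices, and a simple polygon turns in the same direction at all its convex vertices.
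\end{proof}

By the Jordan curve theorem, $c_\rho$ therefore separates the two ends of the cylinder. We say that the side containing the end $-\infty$ is \emph{above} $c_\rho$, and the other side is \emph{below}. The curve must meet line $0$. Let $t(\rho)$ be the least height at which it does so. Define
\[
\rho\lhd\tau\iff\text{$\rho$ and $\tau$ are incomparable and } t(\rho)<t(\tau).
\]
By Lemma~\ref{lem:disjoint}, each incomparable pair is related in exactly one direction.

\begin{lem}\label{lem:transitive}
The relation $\lhd$ is transitive.
\end{lem}
\begin{proof}
Let $\rho\lhd\tau$. Line $0$ joins the point $(0,t(\rho))$ to $-\infty$ without meeting $c_\tau$. Since the two curves are disjoint, all of $c_\rho$ lies above $c_\tau$. The point of $c_\rho\cup c_\tau$ with the greatest height on line $0$ lies below the curve that does not contain it. So this point is on $c_\tau$, and $c_\tau$ lies below $c_\rho$.

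Now let $\rho\lhd\tau\lhd\sigma$. Then $t(\rho)<t(\sigma)$, and $c_\rho$ and $c_\sigma$ lie on opposite sides of $c_\tau$. Suppose that $\rho$ and $\sigma$ are comparable, and join them by a chain of cover relations. Every member of this chain is incomparable with $\tau$, since otherwise $\tau$ would be comparable with an end of the chain. Take the curves of all its members, together with the segment of one conflict for each cover relation. Their union is connected, contains $c_\rho$ and $c_\sigma$, and avoids $c_\tau$ by Lemma~\ref{lem:disjoint}. This is a contradiction.
\end{proof}

\begin{thm}\label{thm:main}
A finite poset is realized by a $(2,2)$-list instance if and only if it has dimension at most two.
\end{thm}
\begin{proof}
The empty poset is realized by an instance of size one, so Theorem~\ref{thm:construct} gives sufficiency. For necessity we use the argument of Dushnik and Miller~\cite{DM}. Let $<_1$ be the union of $\prec$ and $\lhd$, and let $<_2$ be the union of $\prec$ and the reverse of $\lhd$. Each is a tournament and a union of two transitive relations. A directed triangle would have two consecutive arcs in the same transitive relation, which is impossible. So $<_1$ and $<_2$ are linear orders, and their intersection is $\prec$.
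\end{proof}

\section{\texorpdfstring{$(2,3)$}{(2,3)}-List Preferences and Optimal Size}\label{sec:three}

A third list on one side allows cycles to pass one another without touching. We use this to realize an arbitrary poset with few agents, and then prove a matching lower bound.

\subsection{The Construction}

\begin{dfn}
An \dft{$r$-tour} for $\calP$ consists of a finite linearly ordered set $\Omega$, a permutation $\pi$ of $\Omega$ whose cycles are indexed by the elements of $\calP$, and a coloring of the \emph{steps} $\omega\to\pi(\omega)$ with colors $1,\dots,r$. Write $\chi(\omega)$ for the color of the step entering $\omega$. We require the following.
\begin{itemize}
\item If $\omega<\omega'$ and the steps leaving them have the same color, then $\pi(\omega)<\pi(\omega')$.
\item Each edge $(u,v)$ of $H(\calP)$ has a \dft{contact}: a pair $\omega<\omega'$, consecutive in $\Omega$, with $\omega$ on cycle $v$, $\omega'$ on cycle $u$, and $\chi(\omega)\ne\chi(\omega')$. The contacts are pairwise disjoint.
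\end{itemize}
\end{dfn}

\begin{lem}\label{lem:six}
Let $H(\calP)$ have $p\ge1$ vertices and $q$ edges, and put $s=p+q$. Then $\calP$ has a $6$-tour with $|\Omega|\le 2s+2s\log_2(1+p(p+1)/s)$.
\end{lem}
\begin{proof}
Name the elements $1,\dots,p$. The set $\Omega$ consists of the integer triples visited below, in lexicographic order. Cycle $v$ traverses a row and then a column. The row starts at $(0,v,1)$ and visits $(0,v,2v'+1)$ for each $v'$ that covers $v$, in increasing order. The column stops at $(0,x,2v)$ for $x=0$, for each $x$ covered by $v$ in increasing order, and for $x=p+1$.

Between consecutive stops $x<x'$, write $x'-x=\sum_{j=0}^{K-1}b_j2^j$ with digits $b_j\in\{1,2\}$. Every positive integer has such an expansion, and $K\le\log_2(x'-x+1)$. The column first takes the steps $(j,x,2v)\to(j+1,x,2v)$ for $j=0,\dots,K-1$. It then takes steps
\[
(j+1,\xi,2v)\to(j,\xi+b_j2^j,2v)\qquad\text{for } j=K-1,\dots,0,
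\]
where $\xi$ is the current middle coordinate. The intermediate triples of this second phase have middle coordinates strictly between $x$ and $x'$. Hence no triple is visited twice.

The six colors are: steps of the first phase; steps of the second phase with $b_j=1$; those with $b_j=2$; steps within rows; steps from a row to its column; and steps from a column to its row. The first three kinds preserve lexicographic order by their formulas. Row steps preserve the order within each row and between rows. For each of the last two kinds there is one step per $v$, and both its ends increase with $v$.

The contact for $(u,v)$ is $(0,u,2v)<(0,u,2v+1)$. Finally, the columns have $s$ gaps between stops, of total length $p(p+1)$, and each gap takes $2K$ steps. There are $s+p$ other steps. The bound follows from the concavity of the logarithm.
\end{proof}

\begin{lem}\label{lem:two}
An $r$-tour on $\Omega$ can be converted into a $2$-tour on $(r+1)|\Omega|$ points.
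\end{lem}
\begin{proof}
Replace each step $\eta\to\omega$ of color $c$ by the path
\[
(0,\eta)\to(1,\eta)\to\dots\to(c,\eta)\Rightarrow(c-r,\omega)\to\dots\to(0,\omega),
\]
and order all these pairs lexicographically. The paths are internally disjoint. Give the steps $\to$ one color and the steps $\Rightarrow$ the other. The former clearly preserve order. The latter do so by the first coordinate when the values of $c$ differ, and by hypothesis when they agree.

Replace a contact $\omega<\omega'$ by $(i,\omega)<(i,\omega')$, where $i=\max(\chi(\omega),\chi(\omega'))-r$. Both points exist, they are consecutive, and exactly one of them is entered by a step $\Rightarrow$.
\end{proof}

\begin{lem}\label{lem:tour-layout}
A $2$-tour for $\calP$ yields a cycle system for $\calP$ with $4|\Omega|$ agents and a $(2,3)$-layout.
\end{lem}
\begin{proof}
For each $\omega\in\Omega$, create men $a_\omega$ and $b_\omega$ on tracks $A$ and $B$, a woman $x_\omega$ on track $X_{\chi(\omega)}$, and a woman $z_\omega$ on track $Z$. Order each track by subscripts, with the smallest on top. The paths
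\[
x_\omega\to a_\omega\to z_\omega\to b_\omega\to x_{\pi(\omega)}
\]
form one cycle for each element of $\calP$. For the contact $\omega<\omega'$ of $(u,v)$, add the chord $a_\omega x_{\omega'}$ labeled $(u,v)$. This is a cycle system.

Edges between $B$ and $X_c$ do not cross, because steps of color $c$ preserve order. In every other edge, the woman's subscript equals the man's or immediately follows it, so these edges do not cross either. The only agents with two neighbors on one track are the women $x_{\omega'}$ on chords. Such a woman prefers $a_\omega$ to $a_{\omega'}$ and is the first choice of $a_{\omega'}$, as (L2) requires.
\end{proof}

\subsection{The Lower Bound}

\begin{lem}\label{lem:count}
Fix $k_1,k_2$. Among posets with no three-element chain, only $2^{O(n)}$ isomorphism types are realized by $(k_1,k_2)$-list instances of size at most $n$. Each of them has $O(n)$ cover relations.
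\end{lem}
\begin{proof}
Take such an instance. Call its minimal rotations \emph{lower} and the others \emph{upper}, and let $\mu$ result from eliminating all lower rotations. The lower rotations are all exposed in $\mu_0$, and the upper ones in $\mu$. So $\mu(m)\in\{\mu_0(m),s_{\mu_0}(m)\}$ and $\mu_z(m)\in\{\mu(m),s_\mu(m)\}$ for every man $m$. Consequently:
\begin{enumerate}
\item[(i)] if $w$ prefers $m$ to $\mu(w)$, then $m$ weakly prefers $\mu_z(m)$ to $w$;
\item[(ii)] if $m$ prefers $w$ to $\mu(m)$, then $w$ weakly prefers $\mu_0(w)$ to $m$.
\end{enumerate}
Let $\Gamma$ be the set of pairs $mw$ such that $m$ weakly prefers $w$ to $\mu_z(m)$ and $w$ weakly prefers $m$ to $\mu_0(w)$. It contains $\mu_0$ and $\mu_z$. Put $\Gamma'=\Gamma\setminus(\mu_0\cup\mu_z)$. The lower and upper rotations are the cycles of $\mu_0\triangle\mu$ and $\mu\triangle\mu_z$. By Lemma~\ref{lem:conflict}, a lower $\rho$ precedes an upper $\sigma$ exactly when $\Gamma'$ joins a woman of $\rho$ to a man of $\sigma$. Thus $\mu,\mu_0,\mu_z,\Gamma'$ determine the poset, and it has at most $|\Gamma'|$ cover relations.

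Divide the pairs of $\mu$ into $k_1k_2$ classes according to their two types. By stability, the two lists of a class order its pairs in the same way. In this order, the men of each class form a track, and so do the women. Suppose that $mw,m'w'\in\Gamma$ cross, with $m$ above $m'$ and $w'$ above $w$. Then $\mu(m')$ prefers $m$ to $m'$, and $\mu(w)$ prefers $w'$ to $w$. By (i) and (ii),
\[
P_{m'}(w)\le P_{m'}(\mu_z(m))\le P_{m'}(\mu(m')),\qquad
P_w(m')\le P_w(\mu_0(w'))\le P_w(\mu(w)).
\]
Stability forces $m'w\in\mu$, so equality holds throughout. Hence $mw\in\mu_z\setminus\mu$ and $m'w'\in\mu_0\setminus\mu$. Since $\mu_0\cap\mu_z\subseteq\mu$, none of $\mu_0$, $\mu_z$ and $\Gamma'$ contains two crossing edges.

A crossing-free edge set between two tracks is a subset of a monotone lattice path in an $n\times n$ grid. It has at most $2n$ edges, and there are at most $16^n$ such sets. The class sizes determine $\mu$, and the number of tracks is constant. Both claims follow.
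\end{proof}

In particular, placing an antichain of size $\lfloor p/2\rfloor$ entirely below one of size $\lceil p/2\rceil$ gives a poset that needs size $\Omega(p^2)$. It has dimension at most two, so the size in Theorem~\ref{thm:construct} is optimal.

\begin{thm}\label{thm:size}
Fix $k_1,k_2\ge2$ with $k_1+k_2\ge5$, and let $1\le p\le q\le p^2$. Every poset with at most $p$ elements and at most $q$ cover relations is realized by a $(k_1,k_2)$-list instance of size $O(q\log(2p^2/q))$, which can be built in polynomial time. Some such poset requires size $\Omega(q\log(2p^2/q))$.
\end{thm}
\begin{proof}
For the upper bound, combine Lemmas~\ref{lem:six}--\ref{lem:tour-layout} with Theorem~\ref{thm:generic}, exchanging the sides if necessary. The bound of Lemma~\ref{lem:six} increases with both $p$ and $s$, and $s\le2q$.

For the lower bound, first suppose $8p\le q\le p^2/25$, so that $p\ge200$. Put $t=p^2/q$. There are at least $\binom{\lfloor p^2/4\rfloor}{q}\ge(t/5)^q\ge t^{q/2}$ labeled posets with $p$ elements, $q$ cover relations and no three-element chain. Since $25\le t\le p/8$ and $(\ln t)/t$ decreases in this range, $q\ln t\ge 8p\ln(p/8)\ge4p\ln p$. So $p!\le t^{q/4}$, and there are at least $t^{q/4}$ isomorphism types. By Lemma~\ref{lem:count}, one of them needs size $\Omega(q\log t)$.

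In general, we may assume that $p$ is large. Apply this argument to $p'=\min(p,\lfloor q/8\rfloor)$ and $q'=\min(q,\lfloor p'^2/25\rfloor)$. These satisfy $8p'\le q'\le p'^2/25$, $p'=\Theta(p)$ and $q'=\Theta(q)$.
\end{proof}

\section{\texorpdfstring{$k$}{k}-Range Preferences}\label{sec:range}

A \dft{path decomposition} of a graph is a sequence of vertex sets, called bags, such that each vertex lies in a nonempty interval of bags and each edge lies within a bag. The \dft{pathwidth} is the least possible size of the largest bag, minus one. Cheng and Rosenbaum~\cite{CR} proved that $H(\calR(I))$ has pathwidth at most $50k^2$ for every $k$-range instance $I$. We match this bound by placing an expander in the Hasse diagram.

Let $r\ge2$ and $U=\{0,\dots,r-1\}^2$. Let $E_r$ be the bipartite graph on two copies of $U$ that joins each left vertex $(u,v)$ to the right vertices
\begin{equation}\label{eq:GG}
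(u,v),\quad(u,u+v),\quad(u,u+v+1),\quad(u+v,v),\quad(u+v+1,v)\pmod r.
\end{equation}
Gabber and Galil~\cite{GG} proved that every set $X$ of left vertices has at least $(1+d(1-|X|/r^2))|X|$ neighbors, where $d=(2-\sqrt3)/4$.

\begin{lem}\label{lem:expander}
The graph $E_r$ has pathwidth $\Omega(r^2)$.
\end{lem}
\begin{proof}
Refine a path decomposition so that vertices enter and leave one at a time. Take a bag $B$ at which the set $X$ of left vertices that have already left has size $\lfloor r^2/2\rfloor$. Each neighbor of $X$ is in $B$ or has already left. In the second case, its left copy is in $X\cup B$, by the first map in~\eqref{eq:GG}. So $X$ has at most $|X|+|B|$ neighbors, and $|B|\ge d|X|/2$.
\end{proof}

We use the following \dft{block}. Let $N=4r$, and take men $m_x$ and women $w_y$ for $x,y\in\Z/N\Z$. For $0\le t<N$, let $\nu_t$ match $w_y$ to $m_{y+t}$ if $y$ is even, and to $m_{y-t}$ if $y$ is odd. These perfect matchings partition the set of all pairs. Men rank their partners by increasing $t$, and women by decreasing $t$.

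\begin{lem}\label{lem:block}
The block has rotations $[u,v]$, for $(u,v)\in U$, that are ordered coordinatewise. The rotation $[u,v]$ contains $m_{u-v}$, $w_{2u+1}$ and $w_{-2v}$.
\end{lem}
\begin{proof}
Each $\nu_t$ is stable, $\nu_0$ and $\nu_{N-1}$ are the two optimal matchings, and $s_{\nu_t}(m)=\nu_{t+1}(m)$ for $t\le N-2$. So the rotations are the $4$-cycles $\rho(x,t)$ on $m_x,m_{x+1},w_{x-t},w_{x+t+1}$, where $0\le t\le N-2$ and $x\equiv t\pmod2$. Rule~1 gives the arcs $\rho(x,t)\to\rho(x\pm1,t+1)$, and Rule~2 gives none. Thus $\rho(x,t)\preceq\rho(x',t')$ exactly when $t'-t$ is at least the cyclic distance between $x$ and $x'$. Put $[u,v]=\rho(u-v,u+v)$. The integers $u-v$ differ from one another by less than $N/2$, so the condition becomes $u\le u'$ and $v\le v'$.
\end{proof}

\begin{thm}\label{thm:pw}
The maximum pathwidth of $H(\calR(I))$ over $k$-range instances $I$ is $\Theta(k^2)$.
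\end{thm}
\begin{proof}
Split each of the last four maps in~\eqref{eq:GG} into two partial maps, according to whether reduction modulo $r$ takes place. With the identity, this gives nine partial maps $f$ on $U$. Each is injective, preserves the coordinatewise order, and fixes a coordinate. Take two \emph{lower} blocks $A_1,A_2$, and an \emph{upper} block $B_f$ for each $f$. For every $z=(u,v)$ in the domain of $f$, we create two arcs into the rotation $[z]$ of $B_f$: one from $[z]$ in $A_1$ and one from $[f(z)]$ in $A_2$.

To create an arc $\rho\to\sigma$, choose a woman $w$ on $\rho$ and a man $m$ on $\sigma$. Insert $m$ in her list between her two neighbors on $\rho$, and $w$ in his list between his two neighbors on $\sigma$. We always choose the man $m_{u-v}$. In $A_1$ we choose $w_{2u+1}$. In $A_2$ we choose $w_{2u+1}$ if $f$ comes from one of the first three maps, and $w_{-2v}$ otherwise. The chosen pair determines $f$ and $z$, so no pair is used twice. No other pairs between blocks are acceptable.

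Start with every block at $\nu_0$. Advance the lower blocks through $\nu_1,\dots,\nu_{N-1}$, and then do the same for the upper blocks. In the first phase, the upper men hold their first choices and the lower men have no new acceptable partners. In the second phase, the lower women hold their first choices. So a new pair never blocks, and it never changes $s_\mu(m)$ for a man in a block being advanced. The process ends at the woman-optimal matching. Hence the rotations are exactly those of the blocks. Rule~1 gives the old arcs, and Rule~2 gives exactly the arcs we intended.

Each new arc is a cover relation. Indeed, any path from $[f(z)]$ in $A_2$ to $[z]$ in $B_f$ uses exactly one new arc, say $[f(z')]\to[z']$. Then $f(z)\le f(z')$ and $z'\le z$. Since $f$ is injective and preserves order, $z'=z$, and the path is a single arc. The same argument applies to $A_1$.

So the Hasse diagram contains a subdivision of $E_r$, and has pathwidth $\Omega(r^2)$ by Lemma~\ref{lem:expander}. Appending all missing agents to the lists does not change the rotation poset~\cite[Section~2]{CR}. The resulting instance has size $44r$, so it is a $44r$-range instance. Take $r=\lfloor k/44\rfloor$. The upper bound is that of~\cite{CR}.
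\end{proof}

\section{Algorithmic Implications}\label{sec:algo}

Let $S_M(\mu)$ and $S_W(\mu)$ be the sums of the ranks that the men and the women give to their partners. A stable matching is \dft{sex-equal} if it minimizes $|S_M-S_W|$, and \dft{balanced} if it minimizes $\max(S_M,S_W)$. Eliminating a rotation $\rho$ increases $S_M$ by a fixed amount $\Delta_M(\rho)$ and decreases $S_W$ by a fixed amount $\Delta_W(\rho)$.

The $i$th \dft{generalized median}~\cite{TS} gives each man his $i$th best partner among all stable matchings, counted with multiplicity. Cheng~\cite{Che} showed that it corresponds to the set of rotations that are missing from fewer than $i$ downsets, and that finding it is NP-hard in general. Hardness below is with respect to polynomial-time Turing reductions.

\subsection{A Dichotomy for List Preferences}

\begin{thm}\label{thm:easy}
For $(2,2)$-list instances, counting stable matchings and finding generalized median, sex-equal and balanced stable matchings take polynomial time. Exactly uniform sampling takes expected polynomial time.
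\end{thm}
\begin{proof}
We use a weighted form of downset counting in dimension two~\cite{Ste}. Compute $\calR(I)$ and the relation $\lhd$ of Section~\ref{sec:from-lists}. Through their maximal elements, nonempty downsets correspond bijectively to chains $\rho_1\lhd\dots\lhd\rho_\ell$. If $\tau\preceq\rho_j$ and $\tau\preceq\rho_{i+1}$ with $j\le i$, then $\tau\le_1\rho_j\le_1\rho_i$ and $\tau\le_2\rho_{i+1}<_2\rho_i$, so $\tau\preceq\rho_i$. The downset is therefore the disjoint union of $\dn\rho_1$ and the sets $\dn\rho_{i+1}\setminus\dn\rho_i$.

For a set $S$ of rotations, let $g(S)=\prod_{\rho\in S}x^{\Delta_M(\rho)}y^{\Delta_W(\rho)}$. Then
\[
\sum_{D\text{ downset}}g(D)=1+\sum_\sigma F_\sigma,\qquad\text{where}\quad
F_\sigma=g(\dn\sigma)+\sum_{\rho\lhd\sigma}F_\rho\cdot g(\dn\sigma\setminus\dn\rho).
\]
These polynomials have degree at most $n^2$ in each variable and coefficients of $O(n^2)$ bits, so they can be computed in polynomial time. They give the number of stable matchings with each value of $(S_M,S_W)$. Tracing the recurrence backwards produces a matching with any attainable value. Doing so with probabilities proportional to the counts produces a uniform sample. Finally, the downsets missing $\rho$ are the downsets of the subposet $\{\sigma:\rho\not\preceq\sigma\}$, which the same recurrence counts. This gives the generalized medians.
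\end{proof}

\begin{thm}\label{thm:hard}
For $(2,3)$-list instances, counting stable matchings is $\#\mathrm{P}$-complete, and is equivalent to $\#\mathrm{BIS}$ under approximation-preserving reductions. Finding generalized median, sex-equal and balanced stable matchings is NP-hard.
\end{thm}
\begin{proof}
Counting downsets is $\#\mathrm{P}$-complete~\cite{PB}, and is equivalent under approximation-preserving reductions to $\#\mathrm{BIS}$, the problem of counting independent sets in bipartite graphs~\cite{DGGJ}. Theorems~\ref{thm:IL} and~\ref{thm:size} transfer these facts. They also transfer Cheng's hardness result, since the downset $D$ can be read off from $\mu_D\cup Q$.

For the last two problems we reduce from finding a clique of size $\kappa$ in a graph $(V,E)$, where $\binom\kappa2\le|E|$. Let $\calP$ be the poset on $V\cup E$ in which each edge covers its two ends. Realize it using Lemma~\ref{lem:tour-layout} and Theorem~\ref{thm:generic}, and let $n$ be the size obtained. Put $\lambda(v)=n^2(|E|+1)$ for $v\in V$ and $\lambda(v)=n^2$ for $v\in E$. A downset has total weight
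\[
\theta=n^2\Bigl(\kappa(|E|+1)+\tbinom\kappa2\Bigr)
\]
exactly when it has $\kappa$ vertices and $\binom\kappa2$ edges, that is, when it forms a $\kappa$-clique.

We adjust the ranks by adding twin pairs. On each of the tracks $B,X_1,X_2,Z$, no two agents have a common neighbor, so their short lists occupy disjoint intervals of the merged list. Let $\omega$ lie on cycle $v$. The edges $b_\omega x_{\pi(\omega)}$ and $z_\omega b_\omega$ are leading. An extra twin pair for the first puts a woman inside the interval of $b_\omega$ and a man just before the interval of $x_{\pi(\omega)}$. This raises $\Delta_M(v)$ by one and changes no other $\Delta_M$ or $\Delta_W$. In the same way, an extra twin pair for the second edge raises only $\Delta_W(v)$. All these quantities start at most $n^2$, so polynomially many twin pairs achieve $\Delta_M(v)=\Delta_W(v)=\lambda(v)$ for every $v$.

Next consider adding two men $m_1,m_2$ and two women $w_1,w_2$ at the front of all lists. Every men's list starts with $w_1,w_2$. The two women have different types, and $w_i$ ranks $m_i$ first. Every stable matching then consists of $m_1w_1$, $m_2w_2$ and an old stable matching, and $S_W-S_M$ decreases by one. Exchanging the sides increases it by one. After polynomially many such additions, $S_W(\mu_0)-S_M(\mu_0)=2\theta$.

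Now $S_M+S_W$ is the same for all stable matchings, and the matching of a downset $D$ has $S_M-S_W=2(\lambda(D)-\theta)$. So a sex-equal or balanced stable matching has $S_M=S_W$ if and only if the graph has a $\kappa$-clique.
\end{proof}

\subsection{Single-Exponential Algorithms for \texorpdfstring{$k$}{k}-Range Preferences}

\begin{thm}\label{thm:range-alg}
For $k$-range instances of size $n$, the five problems of Theorem~\ref{thm:easy} can be solved in time $2^{O(k)}n^{O(1)}$ (in expectation, for sampling). Under \#ETH, counting is not possible in time $2^{o(k)}n^{O(1)}$.
\end{thm}
\begin{proof}
Number the women according to one man's list, and the men according to one woman's list. Every rank given to an agent is then within $k-1$ of its index. Cheng and Rosenbaum~\cite[Section~7]{CR} showed that the least ranks received by two stable partners differ by at most $2k-2$. So every pair $m_iw_j$ in a stable matching is \emph{short}, meaning that $|i-j|<3k$.

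Suppose that $m_iw_j$ blocks a perfect matching of short pairs. Since $m_i$ prefers $w_j$ to a woman of index less than $i+3k$, we have $j<i+5k$. Symmetrically, $i<j+5k$. Hence the indices of $m_i$ and of the partner of $w_j$ differ by less than $8k$. Also, two men who form short pairs with the same woman have indices differing by less than $6k$.

Call a set of $\min(8k,n)$ consecutive men a \emph{window}. A \emph{state} of a window matches its men to distinct women by short pairs, with no blocking pair among the agents involved. By the preceding paragraphs, a map from men to women is a stable matching if and only if its restriction to every window is a state.

A state uses one of at most $2^{14k}$ sets of women, and is a stable matching of the instance induced by that set and the window. An instance of size $s$ has $2^{O(s)}$ stable matchings~\cite{KOW}, which can be listed in polynomial time per matching~\cite{Gus}. So all states of a window can be listed in time $2^{O(k)}$. Join states of consecutive windows when they agree on their common men. The stable matchings now correspond bijectively to the paths through a layered graph with at most $n$ layers, each of size $2^{O(k)}$. Dynamic programming counts these paths, samples one uniformly, and determines the attainable values of $(S_M,S_W)$ with witnesses. It also counts the stable matchings containing each pair, which gives the generalized medians.

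For the lower bound, the independent sets of a bipartite graph on $p$ vertices are the antichains of a poset on $p$ elements, so they are as numerous as its downsets. This poset is realized by an instance of size $2p$~\cite[Section~3]{CR}, which is a $2p$-range instance once its lists are completed. Under \#ETH, these independent sets cannot be counted in time $2^{o(p)}$~\cite{BDR}.
\end{proof}

\section{Discussion and Questions}\label{sec:discussion}

\paragraph{A growing number of lists.} Theorem~\ref{thm:size} treats $k_1$ and $k_2$ as constants. In that case size $\Theta(p^2)$ is needed to realize all posets on $p$ elements, whereas size $2p$ suffices with unrestricted lists~\cite{CR}.

\begin{que}
What size is needed to realize all posets on $p$ elements with $k$ lists per side, as a function of both $p$ and $k$?
\end{que}

\paragraph{$k$-range preferences.} A poset of pathwidth $w\ge1$ is realized with range $O(w)$ and requires range $\Omega(\sqrt w)$~\cite{CR}. Theorem~\ref{thm:pw} shows that the smaller bound can be attained.

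\begin{que}
Is there a natural parameter of a poset that determines, up to a constant factor, the least range of an instance realizing it?
\end{que}

\begin{thebibliography}{99}
\small

\bibitem{BGR} N.~Bhatnagar, S.~Greenberg and D.~Randall. Sampling stable marriages: why spouse-swapping won't work. In \emph{Proc.\ SODA}, 1223--1232, 2008.

\bibitem{BHN} N.~Boehmer, K.~Heeger and R.~Niedermeier. Deepening the (parameterized) complexity analysis of incremental stable matching problems. arXiv:2208.01563, 2022.

\bibitem{BDR} C.~Brand, H.~Dell and M.~Roth. Fine-grained dichotomies for the Tutte plane and Boolean \#CSP. \emph{Algorithmica} 81, 2019.

\bibitem{CGM} P.~Chebolu, L.~A. Goldberg and R.~Martin. The complexity of approximately counting stable matchings. \emph{Theoret.\ Comput.\ Sci.} 437, 2012.

\bibitem{Che} C.~T. Cheng. Understanding the generalized median stable matchings. \emph{Algorithmica} 58(1):34--51, 2010.

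\bibitem{CR} C.~T. Cheng and W.~Rosenbaum. Stable matchings with restricted preferences: structure and complexity. \emph{ACM Trans.\ Econ.\ Comput.} 10(3), Article 13, 2022. Section numbers refer to arXiv:2008.08480.

\bibitem{DPW} V.~Dujmovi\'c, A.~P\'or and D.~R. Wood. Track layouts of graphs. \emph{Discrete Math.\ Theor.\ Comput.\ Sci.} 6, 2004.

\bibitem{DSW} V.~Dujmovi\'c, A.~Sidiropoulos and D.~R. Wood. Layouts of expander graphs. arXiv:1501.05020, 2015.

\bibitem{DW} V.~Dujmovi\'c and D.~R. Wood. Stacks, queues and tracks: layouts of graph subdivisions. \emph{Discrete Math.\ Theor.\ Comput.\ Sci.} 7, 2005.

\bibitem{DM} B.~Dushnik and E.~W. Miller. Partially ordered sets. \emph{Amer.\ J.\ Math.} 63, 1941.

\bibitem{DGGJ} M.~Dyer, L.~A. Goldberg, C.~Greenhill and M.~Jerrum. The relative complexity of approximate counting problems. \emph{Algorithmica} 38, 2004.

\bibitem{Epp} D.~Eppstein. The graphs of stably matchable pairs. arXiv:2010.09230, 2020.

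\bibitem{GG} O.~Gabber and Z.~Galil. Explicit constructions of linear-sized superconcentrators. \emph{J.\ Comput.\ System Sci.} 22, 1981.

\bibitem{GS} D.~Gale and L.~S. Shapley. College admissions and the stability of marriage. \emph{Amer.\ Math.\ Monthly} 69(1):9--15, 1962.

\bibitem{GSo} D.~Gale and M.~Sotomayor. Some remarks on the stable matching problem. \emph{Discrete Appl.\ Math.} 11, 1985.

\bibitem{Gus} D.~Gusfield. Three fast algorithms for four problems in stable marriage. \emph{SIAM J.\ Comput.} 16, 1987.

\bibitem{GI} D.~Gusfield and R.~W. Irving. \emph{The Stable Marriage Problem: Structure and Algorithms}. MIT Press, 1989.

\bibitem{IL} R.~W. Irving and P.~Leather. The complexity of counting stable marriages. \emph{SIAM J.\ Comput.} 15, 1986.

\bibitem{IMS} R.~W. Irving, D.~F. Manlove and S.~Scott. The stable marriage problem with master preference lists. \emph{Discrete Appl.\ Math.} 156, 2008.

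\bibitem{KOW} A.~R. Karlin, S.~Oveis Gharan and R.~Weber. A simply exponential upper bound on the maximum number of stable matchings. In \emph{Proc.\ STOC}, 2018.

\bibitem{Knu} D.~E. Knuth. \emph{The Art of Computer Programming, Vol.~3: Sorting and Searching}. Second edition, Addison-Wesley, 1998.

\bibitem{KMPS} M.~K\"unnemann, D.~Moeller, R.~Paturi and S.~Schneider. Subquadratic algorithms for succinct stable matching. \emph{Algorithmica} 81, 2019.

\bibitem{PB} J.~S. Provan and M.~O. Ball. The complexity of counting cuts and of computing the probability that a graph is connected. \emph{SIAM J.\ Comput.} 12, 1983.

\bibitem{Ste} G.~Steiner. Single machine scheduling with precedence constraints of dimension 2. \emph{Math.\ Oper.\ Res.} 9, 1984.

\bibitem{TS} C.-P. Teo and J.~Sethuraman. The geometry of fractional stable matchings and its applications. \emph{Math.\ Oper.\ Res.} 23, 1998.

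\end{thebibliography}

\end{document}
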